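\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}

\begin{document}

\title{Critical groups for Hopf algebra modules via the regular class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short, self-contained proof of the formula of Grinberg, Huang and Reiner for the order of the critical group of a module over a finite-dimensional Hopf algebra. Their description of the critical group of the regular module, and their criterion for finiteness, are recovered as well. All three results come from a single identity for the class of the regular module in the Grothendieck ring, which is proved directly from the Hopf algebra axioms.
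\end{abstract}

\maketitle

\section{Introduction}

The \emph{critical group} of a connected graph is the torsion part of the cokernel of its Laplacian. Its order is the product of the nonzero Laplacian eigenvalues, divided by the number of vertices. Benkart, Klivans and Reiner \cite{BKR} attached a similar group to each faithful complex representation of a finite group, and Gaetz \cite{Gaetz} found its order. Grinberg, Huang and Reiner \cite{GHR} then carried the theory over to a module $V$ for any finite-dimensional Hopf algebra $A$. The role of the Laplacian is played by the operator $L_V$ of right multiplication by $\dim V-[V]$ on the Grothendieck ring $G_0(A)\cong\ZZ^{\ell+1}$. Its cokernel is $\ZZ\oplus K(V)$, where $K(V)$ is the critical group.

Our aim is a simpler proof of the order formula of \cite{GHR}, which is Theorem~\ref{order} below. The same method gives the other theorems in the introduction of that paper, so we prove all of them, in their original generality and with their original numbering. Write $d=\dim A$, and write $\gamma$ for the gcd of the dimensions of the indecomposable projective $A$-modules.

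Section~\ref{hopf-section} contains all of the Hopf algebra theory that is needed. By computing one tensor product in two ways, it shows that the class $[A]$ is a positive nullvector of $L_V$ whose coordinates have gcd $\gamma$. Section~\ref{regular-section} applies this to the regular module.

\begin{theorem}\label{regular}
One has $K(A)\cong(\ZZ/\gamma\ZZ)\oplus(\ZZ/d\ZZ)^{\ell-1}$ when $\ell\geq1$, and $K(A)=0$ when $\ell=0$.
\end{theorem}

Section~\ref{order-section} obtains the order formula by computing the index of one sublattice in two ways.

\begin{theorem}\label{order}
Let $V$ be an $A$-module with $K(V)$ finite, and write $\det(t-L_V)=t\prod_{i=1}^{\ell}(t-\lambda_i)$. Then
\[
\#K(V)=\frac{\gamma}{d}\,\bigl|\lambda_1\lambda_2\cdots\lambda_\ell\bigr|.
\]
\end{theorem}

The same section treats the group algebra of a finite group $G$ over a field $\FF$ of characteristic $p\geq0$. Here $\chi_V$ is the Brauer character of $V$, and $p^a$ is the largest power of $p$ dividing $\#G$. When $p=0$, we set $p^a=1$ and call every element $p$-regular.

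\begin{corollary}\label{groups}
If $V$ is an $n$-dimensional $\FF G$-module and $K(V)$ is finite, then
\[
\#K(V)=\frac{p^a}{\#G}\prod_{g\neq e}\bigl(n-\chi_V(g)\bigr),
\]
with one factor for each $p$-regular conjugacy class other than $\{e\}$.
\end{corollary}

Section~\ref{finite-section} decides when $K(V)$ is finite. Call $V$ \emph{tensor-rich} if each simple module is a composition factor of $V^{\otimes k}$ for some $k\geq0$. Let $\overline{L_V}$ be the matrix of $L_V$ in the basis of simple modules, with the row and column of the trivial module deleted. A \emph{nonsingular $M$-matrix} is an invertible real matrix whose off-diagonal entries are nonpositive and whose inverse is entrywise nonnegative.

\begin{theorem}\label{finite}
For any $A$-module $V$, these five conditions are equivalent:
\begin{enumerate}
\item[(i)] $\overline{L_V}$ is a nonsingular $M$-matrix;
\item[(ii)] $\overline{L_V}$ is nonsingular;
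\item[(iii)] $L_V$ has nullity one, that is, rank $\ell$;
\item[(iv)] $K(V)$ is finite;
\item[(v)] $V$ is tensor-rich.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{order} in \cite{GHR} has two parts. The first shows that the dimensions of the indecomposable projectives form a nullvector of $L_V$. It uses the bijectivity of the antipode, left and right duals, their adjunctions with tensor products, and the projectivity of the dual of a projective. (The later study of McKay matrices in \cite{BBKNZ} also works through duals and adjunction.) The second part quotes a result of Lorenzini \cite[Prop.~2.1]{Lorenzini}, as Gaetz had done. The remaining results in \cite{GHR} call on a Smith form computation, on Brauer's theorem about the Cartan determinant, and on a characterization of $M$-matrices from \cite{Plemmons}. None of these tools is used below. Beyond linear algebra, the three theorems need only the Jordan--H\"older theorem and the textbook formula \eqref{multiplicity}. Remarks in each section indicate the earlier work to which our arguments are related.

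\subsection{Notation and standing assumptions}
The field $\FF$ is algebraically closed, and $A$ is a finite-dimensional Hopf algebra over $\FF$ with counit $\epsilon$, antipode $\alpha$ and coproduct $\Delta(a)=\sum a_{(1)}\otimes a_{(2)}$. Modules are finite-dimensional left modules, and $A$ acts on tensor products through $\Delta$. We fix a module $V$ and put $n=\dim V$.

The simple modules are $S_1,\ldots,S_{\ell+1}$, numbered so that $S_{\ell+1}$ is trivial. The projective cover of $S_i$ is $P_i=Ae_i$, with $e_i$ a primitive idempotent. As for any finite-dimensional algebra over $\FF$, the composition multiplicities of a module $W$ are given by
\begin{equation}\label{multiplicity}
[W:S_i]=\dim e_iW,
\end{equation}
because $W\mapsto e_iW$ is exact and $\dim e_iS_j$ is $1$ for $j=i$ and $0$ otherwise; see \cite[Chap.~7]{Webb}.

\section{Finite-dimensional Hopf algebras}\label{hopf-section}

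\subsection{The Grothendieck ring and the critical group}
The ring $R=G_0(A)$ has $\ZZ$-basis $[S_1],\ldots,[S_{\ell+1}]$, product $[U][W]=[U\otimes W]$, and unit $1=[S_{\ell+1}]$. We write $x_i$ for the coefficient of $[S_i]$ in $x$, so that $[W]_i=[W:S_i]$. Taking dimensions gives a ring homomorphism $\delta\colon R\to\ZZ$. Its kernel $I$ is a lattice of rank $\ell$, and $R=\ZZ\oplus I$. Put
\[
v=[V],\qquad u=n-v\in I.
\]
By definition, $L_V$ is the map $x\mapsto xu$, and
\[
K(V)=I/Ru,\qquad\text{where}\qquad Ru=\ZZ u+Iu.
\]
Since $I$ has rank $\ell$, the group $K(V)$ is finite exactly when $L_V$ has rank $\ell$.

\subsection{The regular class}
Let $D$ be the space $\Hom_\FF(A,\FF)$ with the action $(af)(b)=f(ba)$. Note that this action does not involve the antipode.

\begin{lemma}\label{tensor-identities}
There are $A$-module isomorphisms $A\otimes V\cong A^{\oplus n}$ and $V\otimes D\cong D^{\oplus n}$.
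\end{lemma}

\begin{proof}
Let $V_0$ be the vector space $V$ with $A$ acting through $\epsilon$, so that $A\otimes V_0\cong A^{\oplus n}$ and $V_0\otimes D\cong D^{\oplus n}$. The map
\[
A\otimes V_0\to A\otimes V,\qquad b\otimes w\mapsto b\cdot(1\otimes w)=\sum b_{(1)}\otimes b_{(2)}w
\]
is $A$-linear. By the antipode axiom it has the inverse $b\otimes w\mapsto\sum b_{(1)}\otimes\alpha(b_{(2)})w$.

Next identify the space $V\otimes D$ with $\Hom_\FF(A,V)$. The action becomes $(a\varphi)(b)=\sum a_{(1)}\varphi(ba_{(2)})$, while on $V_0\otimes D$ it becomes $(a\psi)(b)=\psi(ba)$. Define
\[
T\colon V\otimes D\to V_0\otimes D,\qquad (T\varphi)(b)=\sum b_{(1)}\varphi(b_{(2)}),
\]
where $b_{(1)}$ acts as it does on $V$. This map is $A$-linear, since
\[
T(a\varphi)(b)=\sum b_{(1)}a_{(1)}\varphi(b_{(2)}a_{(2)})=(T\varphi)(ba).
\]
By the antipode axiom it has the inverse $(T^{-1}\psi)(b)=\sum\alpha(b_{(1)})\psi(b_{(2)})$.
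\end{proof}

\begin{proposition}\label{key}
The class $\rho=[A]$ has coordinates $\rho_i=\dim P_i$, and
\[
\rho x=\delta(x)\rho=x\rho\qquad\text{for all }x\in R.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{tensor-identities} holds for every module, so $[A]x=\delta(x)[A]$ and $x[D]=\delta(x)[D]$ for all $x\in R$. In particular,
\[
d\,[A]=[A][D]=d\,[D].
\]
As $R$ is torsion-free, $[A]=[D]$, and the displayed identities in the statement follow. The idempotent $e_i$ acts on $D$ by the transpose of right multiplication by $e_i$ on $A$. A map and its transpose have the same rank, so \eqref{multiplicity} gives $\rho_i=\dim e_iD=\dim Ae_i=\dim P_i$.
\end{proof}

Thus $\rho u=0$, and the coordinates of $\rho$ are positive with gcd $\gamma$. Hence $\rho/\gamma$ is a primitive vector of $R$, with $\delta(\rho/\gamma)=d/\gamma$. In particular $\gamma$ divides $d$, and
\begin{equation}\label{kernel}
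\ker L_V=\ZZ\cdot(\rho/\gamma)\qquad\text{whenever $L_V$ has nullity one.}
\end{equation}

\begin{remark}
The statements of this section are known. The isomorphisms in Lemma~\ref{tensor-identities} are the classical tensor identities for induced and coinduced modules. Proposition~\ref{key} can be read off from \cite[\S2.2]{GHR}, and is related to the regular object of a finite tensor category \cite[\S6.1]{EGNO}. The equality $[A]=[D]$ is a weak form of the theorem of Larson and Sweedler \cite{LS} that $A$ is Frobenius, and viewing a tensor product as both free and cofree is a familiar way to prove self-injectivity. The saving comes from noticing that this weak form is all that the theory of critical groups requires.
\end{remark}

\section{Proof of Theorem~\ref{regular}}\label{regular-section}

\begin{proof}[Proof of Theorem~\ref{regular}]
If $\ell=0$, then $I=0$ and there is nothing to prove, so let $\ell\geq1$. For $V=A$ we have $u=d-\rho\neq0$. By Proposition~\ref{key}, $xu=dx$ for all $x\in I$, and therefore
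\[
K(A)=I/(\ZZ u+dI).
\]
Let $c$ be the gcd of the coordinates of $u$. Then $u/c$ is a primitive vector of $I$, so it belongs to a $\ZZ$-basis of $I$. In that basis one reads off
\[
K(A)\cong\bigl(\ZZ/\gcd(c,d)\ZZ\bigr)\oplus(\ZZ/d\ZZ)^{\ell-1}.
\]
Finally, $u\equiv-\rho$ modulo $dR$, so $\gcd(c,d)=\gcd(\gamma,d)=\gamma$.
\end{proof}

\begin{remark}
The detailed version of \cite{GHR} has, in its Appendix~B, a second computation of this cokernel by explicit changes of basis. The argument above is that computation carried out inside the ideal $I$.
\end{remark}

\section{Proofs of Theorem~\ref{order} and Corollary~\ref{groups}}\label{order-section}

The idea is to compare the three lattices $Iu\subseteq Ru\subseteq I$.

\begin{proof}[Proof of Theorem~\ref{order}]
The group $Ru/Iu$ is cyclic, generated by $u$. For an integer $m$, we have $mu\in Iu$ if and only if $(m-y)u=0$ for some $y\in I$. This says that $m=\delta(x)$ for some $x\in\ker L_V$. Since $K(V)$ is finite, \eqref{kernel} applies, and these integers $m$ are exactly the multiples of $d/\gamma$. Hence
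\[
[I:Iu]=[I:Ru]\,[Ru:Iu]=\#K(V)\cdot\frac{d}{\gamma}.
\]
On the other hand, $L_V$ preserves $I$ and induces zero on $R/I\cong\ZZ$. Its restriction to $I$ therefore has characteristic polynomial $\prod_{i=1}^\ell(t-\lambda_i)$. The image $Iu$ of this restriction has finite index in $I$, and that index is the absolute value of the determinant:
\[
[I:Iu]=|\lambda_1\lambda_2\cdots\lambda_\ell|.\qedhere
\]
\end{proof}

\begin{remark}
As a statement about integer matrices, what this index count proves is a case of Lorenzini's identity \cite[Prop.~2.1]{Lorenzini}. It also explains the factor $d/\gamma$, which is the order of the kernel of the surjection $I/Iu\to K(V)$.
\end{remark}

\begin{example}
Let $V=A=\FF\mathfrak{S}_3$ in characteristic $3$. The simple modules are the trivial module and the sign module, and both have projective covers of dimension $3$. Writing $\sigma$ for the class of the sign module, we have $\rho=3+3\sigma$, $I=\ZZ(1-\sigma)$ and $u=3(1-\sigma)$. The three lattices are $Iu=6I$, $Ru=3I$ and $I$. So $[Ru:Iu]=2=d/\gamma$ and $K(A)\cong\ZZ/3\ZZ$.
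\end{example}

For group algebras we use two textbook facts, as does \cite{GHR}. First, evaluating Brauer characters on the $p$-regular classes gives a $\CC$-algebra isomorphism $\CC\otimes_\ZZ R\cong\CC^{\ell+1}$, with pointwise product on the right \cite[Prop.~10.1.3, Thm.~10.2.2]{Webb}. Second, $p^a$ divides the dimension of each projective $\FF G$-module \cite[Cor.~8.1.3]{Webb}.

\begin{proof}[Proof of Corollary~\ref{groups}]
By the first fact, the eigenvalues of $L_V$ are the numbers $n-\chi_V(g)$, and $g=e$ gives the eigenvalue $0$. The real eigenvalues are nonnegative, since $\chi_V(g)$ is a sum of $n$ roots of unity. The others come in conjugate pairs, since $L_V$ is a real matrix. So the absolute value in Theorem~\ref{order} may be dropped, and it remains to show that $\gamma=p^a$.

By the second fact $p^a$ divides $\gamma$, and we know that $\gamma$ divides $d=\#G$. Let $q\neq p$ be a prime, and let $Q$ be a Sylow $q$-subgroup of $G$. The idempotent $\frac{1}{\#Q}\sum_{h\in Q}h$ generates a projective left ideal of dimension $[G:Q]$. This ideal is a direct sum of modules $P_i$, so $\gamma$ divides $[G:Q]$, and hence $q$ does not divide $\gamma$. Thus $\gamma=p^a$.
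\end{proof}

\section{Proof of Theorem~\ref{finite}}\label{finite-section}

The equivalence (iii)$\Leftrightarrow$(iv) was noted in Section~\ref{hopf-section}, and (i)$\Rightarrow$(ii) holds by definition. Since $L_V$ always has rank at most $\ell$, we also have (ii)$\Rightarrow$(iii). Two implications remain.

\subsection{The implication (iii) $\Rightarrow$ (v)}
Let $B\subseteq R$ be the $\ZZ$-span of $1,v,v^2,\ldots$. The operator $L_V$ maps $B$ into $B\cap I$, which has smaller rank than $B$ because $\delta(1)=1$. So $L_V$ kills some nonzero $z\in B$. By \eqref{kernel}, every coordinate of $z$ is nonzero. Since $z$ is a linear combination of powers of $v$, for each $i$ there is a $k$ with $[V^{\otimes k}:S_i]=(v^k)_i\neq0$. \qed

\subsection{The implication (v) $\Rightarrow$ (i)}
The off-diagonal entries $-[S_j\otimes V:S_i]$ of $\overline{L_V}$ are nonpositive. Ordering vectors coordinatewise, it suffices to prove that
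\begin{equation}\label{monotone}
\overline{L_V}\,\overline{y}\geq0\quad\text{implies}\quad\overline{y}\geq0,\qquad\text{for all }\overline{y}\in\RR^\ell.
\end{equation}
Indeed, applying \eqref{monotone} to a nullvector and to its negative shows that $\overline{L_V}$ is invertible. Applying it to the columns of the inverse then shows that they are nonnegative.

Suppose that $\overline{L_V}\,\overline{y}\geq0$ but that $\overline{y}$ has a negative coordinate. Extend $\overline{y}$ to an element $y$ of $\RR\otimes_\ZZ R$ by setting $y_{\ell+1}=0$, so that $(yu)_i\geq0$ for $i\leq\ell$. Put
\[
c=\max_i(-y_i/\rho_i)>0,\qquad z=y+c\rho.
\]
Then $z\geq0$ and $z_{\ell+1}>0$, while $z_j=0$ for some $j$. As $\rho u=0$, we have $zu=yu$, and so $(zv)_i\leq nz_i$ for $i\leq\ell$. Because $z_{\ell+1}>0$, we may choose $N>n$ so large that $zv\leq Nz$ holds in the last coordinate too. Now $z\geq z_{\ell+1}\cdot1$, and right multiplication by $v$ preserves inequalities. Hence
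\[
0\leq z_{\ell+1}\,v^k\leq zv^k\leq N^kz\qquad\text{for all }k\geq0.
\]
The $j$th coordinate gives $[V^{\otimes k}:S_j]=0$ for all $k$, contradicting (v). This proves \eqref{monotone}, and with it Theorem~\ref{finite}. \qed

\begin{remark}
Taking a polynomial in $[V]$ that is proportional to the regular class is in the spirit of Brauer's proof \cite{Brauer} of Burnside's theorem on tensor powers. The proof of \eqref{monotone} is the usual discrete minimum principle, with $\rho$ in place of the constant function. For the general theory of matrices satisfying \eqref{monotone}, see \cite[Chap.~6]{BP}.
\end{remark}

\end{document}
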